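\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\al}{\operatorname{alph}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\nsub}{\not\sqsubseteq}
\newcommand{\ls}{\ensuremath{\textsc{ls}}}
\newcommand{\jump}{\ensuremath{\textsc{jump}}}

\title{Compressed Simon Congruence and Piecewise Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a polynomial-time algorithm for testing Simon's congruence on grammar compressed strings. From grammars of total size $n$ for two strings of total length $N$ over an alphabet of size $\sigma$, it finds in $O(n^2\sigma^9\log^3N)$ time the length of a shortest string that is a subsequence of exactly one of them. Earlier algorithms need time at least linear in $N$, which may be exponential in $n$. We also compute the piecewise complexity of a compressed string in $O(n\sigma^4\log^2N)$ time, and we show that normal forms for the congruence may require exponentially large grammars. The algorithms are built on labelled successor queries. The main step is a recursion on the alphabet that meets only $O(n\sigma^4)$ distinct substrings, because each of their ends is two such queries away from the middle of a production.
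\end{abstract}

\section{Introduction}

The \emph{compressed Simon congruence problem} takes as input two grammars of total size $n$, which compress strings $u$ and $v$ of total length $N$ over an alphabet of size $\sigma$, and an integer $k$ written in binary. It asks whether $u$ and $v$ have the same subsequences of length at most $k$, written $u\sim_k v$. The optimization version asks for the \emph{distinguishing length} $d(u,v)$, the length of a shortest string that is a subsequence of exactly one of $u$ and $v$. Both $N$ and $d(u,v)$ can be exponential in $n$. We solve both versions in polynomial time, with no restriction on the alphabet.

Simon~\cite{simon} introduced $\sim_k$ in his study of the piecewise testable languages. It describes what subsequence queries can reveal about a string. For example, two event logs are congruent exactly when no question of the form ``did $A$ happen, later $B$, and later $C$?'' with at most $k$ events tells them apart. The least $k$ for which such questions determine $u$ completely is its \emph{piecewise complexity} $h(u)$. The least $k$ for which $u$ is not congruent to a proper subsequence of itself is its \emph{minimality index} $\rho(u)$~\cite{ks,psvv}.

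The uncompressed problem has a long history. H\'ebrard~\cite{hebrard} computed $d(u,v)$ in linear time for binary strings. Fleischer and Kufleitner~\cite{fk} tested $\sim_k$ in $O(\sigma N)$ time by computing a normal form, and Barker et al.~\cite{barker} removed the factor $\sigma$. Gawrychowski et al.~\cite{gkkms} computed $d(u,v)$ in linear time for integer alphabets. Praveen et al.~\cite{psvv} computed $h(u)$ in $O(\sigma N)$ time. Table~\ref{tab} lists these bounds.

For compressed input, polynomial-time algorithms were known in special cases. For $k\ge N$ the problem is equality of compressed strings~\cite{plandowski}. Schnoebelen and Veron~\cite{sv} found the largest $k$ such that a compressed string contains \emph{all} strings of length $k$. Praveen et al.~\cite{psvv} computed $h$ and $\rho$ for a power $x^e$ with $e$ in binary. To our knowledge the general problems have remained open. The one-sided question, whether every subsequence of $u$ of length at most $k$ is a subsequence of $v$, is intractable: Lohrey~\cite{lohrey} recently proved that the case $k=|u|$ is PSPACE-complete, even for two letters.

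\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Problem & Time & Reference\\
\hline
$d(u,v)$ for $\sigma=2$ & $O(N)$ & H\'ebrard~\cite{hebrard}\\
$u\sim_kv$ & $O(\sigma N)$ & Fleischer and Kufleitner~\cite{fk}\\
$u\sim_kv$ & $O(N)$ & Barker et al.~\cite{barker}\\
$d(u,v)$ & $O(N)$ & Gawrychowski et al.~\cite{gkkms}\\
$h(u)$ & $O(\sigma N)$ & Praveen et al.~\cite{psvv}\\
\hline
$d(u,v)$ & $O(n^2\sigma^9\log^3N)$ & Theorem~\ref{thm:main}\\
$h(u)$ and $\rho(u)$ & $O(n\sigma^4\log^2N)$ & Theorem~\ref{thm:h}\\
\hline
\end{tabular}
\caption{Running times on compressed input. The first five algorithms decompress it.}\label{tab}
\end{table}

We take the grammars to be straight line programs (SLPs) and work on a word RAM with word size $w\ge\log N$. All algorithms are deterministic. Since $\sigma\le n$ and $\log N\le n$, the bounds below are polynomial in the bit model too. We have not tried to optimize the exponents.

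\begin{theorem}\label{thm:main}
From SLPs of total size $n$ for strings $u$ and $v$ of total length $N$ over an alphabet of size $\sigma$, we can compute $d(u,v)$, and hence decide $u\sim_kv$, in $O(n^2\sigma^9\log^3N)$ time. If $u\ne v$, an SLP for a shortest distinguishing string can be computed in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:h}
From an SLP of size $n$ for a string $u$ of length $N$ over an alphabet of size $\sigma$, we can compute $h(u)$ and $\rho(u)$ in $O(n\sigma^4\log^2N)$ time.
\end{theorem}

A natural plan for Theorem~\ref{thm:main} is to compute SLPs for the normal forms of~\cite{fk}, which are shortest members of their classes, and compare them. That plan cannot work.

\begin{theorem}\label{thm:nf}
For every $t\ge1$ there are a string $u$ with an SLP of size $O(t^2)$ and an integer $k\le 2^{t+1}$ such that every SLP for a shortest string $v$ with $v\sim_ku$ has size $\Omega(2^t/t^4)$.
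\end{theorem}

Our starting point is an idea of Bille, Cording, and G{\o}rtz~\cite{bcg}. They attach alphabet summaries to the productions of an SLP and replace the greedy scan for a subsequence by \emph{labelled successor} queries, one for each letter of the pattern. Here the pattern is unknown and may be exponentially long, so we use these queries in two further ways. First, we combine them into jumps over exponentially many letters of a greedy embedding. Second, we use them to name substrings. We reduce $d(u,v)$ to distinguishing lengths of substrings over smaller alphabets. The recursion has depth up to $\sigma$ and branches at every level, but each substring it meets can be named by one production and four letters. Exponentially long sequences of recursive calls are then compared by equality tests on compressed strings.

After the preliminaries, Section~\ref{sec:rec} derives the recursion and Section~\ref{sec:ds} represents it in polynomial space. Sections~\ref{sec:alg}, \ref{sec:h}, and~\ref{sec:nf} prove the three theorems in turn.

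\section{Preliminaries}

\paragraph{Subsequences.}
The integers $0,\dots,|f|$ are the \emph{cuts} of a string $f$, and $f(p,q]$ denotes $f[p+1..q]$. The set of letters of $f$ is $\al(f)$. We write $x\sub f$ if $x$ is a subsequence of $f$, and we set $d(f,f)=\infty$. Thus $f\sim_kg$ iff $d(f,g)>k$. Since each $\sim_k$ is transitive,
\begin{equation}\label{eq:ultra}
d(f,g)\ge\min\{d(f,e),d(e,g)\}\quad\text{for all strings } e,f,g.
\end{equation}
We often embed greedily from the right:
\begin{equation}\label{eq:greedy}
\text{if $y$ is the longest suffix of $xy$ with $y\sub g$, then } xy\sub fg\iff x\sub f.
\end{equation}
The \emph{side distances} (see~\cite{ss,ks}) of a letter $b$ are
\[
L(b,f)=\min\{|y|: y\sub f,\ by\nsub f\},\qquad R(f,b)=\min\{|x|: x\sub f,\ xb\nsub f\}.
\]
For a nonempty set $C$ let $L(C,f)=\min_{b\in C}L(b,f)$. By~\eqref{eq:greedy}, a string that distinguishes $xf$ from $f$ has a suffix $by$ with $b\in\al(x)$, $y\sub f$, and $by\nsub f$. Every such $by$ distinguishes them. So for nonempty $x$,
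\begin{equation}\label{eq:side}
d(xf,f)=1+L(\al(x),f).
\end{equation}

\paragraph{Arches.}
An \emph{arch} over $B$ is a string with alphabet $B$ whose last letter occurs only once~\cite{hebrard}. Let $f$ be nonempty and $B=\al(f)$. Removing arches over $B$ from the left of $f$ as long as possible gives cuts $0=l_0<l_1<\dots<l_m$. Every string in $B^i$ is a subsequence of $f(0,l_i]$. If $x$ lists the last letters of the first $i$ arches, then $xz\sub f$ iff $z\sub f(l_i,|f|]$. Hence $m$ is the largest number such that $f$ contains every string in $B^m$.

By symmetry, removing \emph{mirrored arches} from the right also gives $m$ factors, with cuts $r_0<\dots<r_m=|f|$. We have $l_i\le r_i$, because $f(0,r_i]$ contains $i$ disjoint factors with alphabet $B$. The \emph{gap} $\alpha_i=f(l_i,r_i]$ misses a letter of $B$, since otherwise $f$ would contain every string in $B^{m+1}$. In particular $r_i<l_{i+1}$ for $i<m$.

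The \emph{windows} of $f$ are $W_i=f(l_{i-1},r_i]$ for $1\le i\le m$. Consecutive windows overlap in a gap. For $1\le i\le j\le m$ we call $f(l_{i-1},r_j]$ a \emph{span}. As gaps miss a letter, the two factorizations of a span use the same cuts as those of $f$. So the span has alphabet $B$ and windows $W_i,\dots,W_j$.

\paragraph{Straight Line Programs.}
An SLP is an acyclic grammar with one production for each nonterminal, of the form $A\to XY$ or $A\to c$. Its size is the number of nonterminals, all of which we assume to be used. Each node of the derivation tree covers an interval of the derived string, and the \emph{middle} of a binary node is the cut between its children. We use three known results on an SLP of size $n$ for a string $S$ of length $N$.
\begin{itemize}
\item It can be turned in $O(n)$ time into an SLP of size $O(n)$ and height $O(\log N)$~\cite{gjl}.
\item After $O(n+\frac{n\sigma}{w}\log w)=O(n\sigma)$ preprocessing time, the labelled successor $\ls(p,c)$, the first position after $p$ that holds $c$, can be found in $O(\log N)$ time. The same holds for labelled predecessors~\cite[Theorem 3]{bcg}.
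\item After $O(n\log N)$ preprocessing time, the length of the longest common prefix of any two suffixes of $S$ (an LCE query) can be found in $O(\log N)$ time~\cite{i}.
\end{itemize}

\section{A Recursion on the Alphabet}\label{sec:rec}

We express $d(f,g)$ in terms of windows, and the distinguishing length of two windows in terms of strings over smaller alphabets. Lemma~\ref{lem:absorb} is known, see~\cite{kks}. Lemma~\ref{lem:windows} restates the $\alpha$-$\beta$-factorization theorem of Fleischmann et al.~\cite{fhhn} in terms of $d$. We include proofs, also because the algorithm uses the strings they construct.

\begin{lemma}\label{lem:absorb}
Let $f,g,Z\in B^*$ and suppose that $Z$ contains every string in $B^t$ as a subsequence. Then $d(fZ,gZ)\ge t+d(f,g)$ and $d(Zf,Zg)\ge t+d(f,g)$.
\end{lemma}
\begin{proof}
Let $xy$ distinguish $fZ$ from $gZ$, where $y$ is its longest suffix with $y\sub Z$. Then $x$ is nonempty, so $|y|\ge t$. By~\eqref{eq:greedy}, $x$ distinguishes $f$ from $g$. The second bound is symmetric.
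\end{proof}

\subsection{One Arch}

For an arch $U$ over $B$ and $b\in B$, let $U_b$ be the prefix of $U$ that precedes the last $b$. It misses the last letter of $U$.

\begin{lemma}\label{lem:arch}
Let $U,V$ be arches over $B$ and let $f,g\in B^*$. Then
\begin{align*}
d(Uf,Vg)&=\min\{1+d(f,g),\ d(Uf,Vf)\},\\
d(Uf,Vf)&=\min_{b\in B}\,\bigl(d(U_b,V_b)+1+L(b,f)\bigr).
\end{align*}
\end{lemma}
\begin{proof}
If $z\sub f$ and $z\nsub g$, and $c$ is the last letter of $V$, then $cz\sub Uf$ and $cz\nsub Vg$. The opposite case uses the last letter of $U$. Together with Lemma~\ref{lem:absorb} this gives
\[
d(Uf,Vg)\le1+d(f,g)\le d(Vf,Vg).
\]
By~\eqref{eq:ultra}, $d(Uf,Vf)\ge\min\{d(Uf,Vg),d(Vg,Vf)\}=d(Uf,Vg)$. So the left side of the first identity is at most the right side. The reverse inequality is~\eqref{eq:ultra} with $e=Vf$.

A string that distinguishes $Uf$ from $Vf$ is in $B^*$ and is not a subsequence of $f$. So it has the form $xby$ with $b\in B$, $y\sub f$, and $by\nsub f$. For any string of this form, \eqref{eq:greedy} shows that $xby\sub Uf$ iff $x\sub U_b$, and likewise for $V$. Minimizing over $x$, $b$, and $y$ gives the second identity.
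\end{proof}

A window has the form $U\alpha$, where $U$ is an arch and $\alpha$ is a gap. We call $\alpha$ its \emph{tail} and the strings $U_b$ its \emph{heads}. All of them have smaller alphabets than the window. The side distances in Lemma~\ref{lem:arch} obey a recursion of the same kind.

\begin{lemma}\label{lem:L}
If $b\notin\al(f)$ then $L(b,f)=0$. Otherwise $L(b,f)=m+L(b,\alpha_0)$, where $m$ is the number of arches of $f$. The gap $\alpha_0$ is a head of the first window of $f$.
\end{lemma}
\begin{proof}
The first case is clear. In the second, Lemma~\ref{lem:absorb} gives $d(bf,f)\ge m+d(b\alpha_0,\alpha_0)$, so $L(b,f)\ge m+L(b,\alpha_0)$ by~\eqref{eq:side}. Conversely, let $y$ attain $L(b,\alpha_0)$ and let $z$ list the first letters of the mirrored arches of $f$. Then $yz\sub f$ and $byz\nsub f$. Finally, $r_0<l_1\le r_1$ and the letter $f[r_0+1]$ occurs only once in $f(r_0,r_1]$. So position $r_0+1$ is its last occurrence in the first arch.
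\end{proof}

\subsection{Many Arches}

If $\al(f)\ne\al(g)$ then $d(f,g)=1$. For equal alphabets we have the following, where primes refer to $g$.

\begin{lemma}\label{lem:windows}
Let $f$ and $g$ have the same nonempty alphabet $B$, and $m$ and $m'$ arches. If $m\ne m'$ then $d(f,g)=\min\{m,m'\}+1$. If $m=m'$ then
\begin{equation}\label{eq:inner}
d(f,g)\le i+(m-j)+d\bigl(f(l_i,r_j],\,g(l'_i,r'_j]\bigr)\quad\text{for }0\le i\le j\le m,
\end{equation}
and
\begin{equation}\label{eq:win}
d(f,g)=m-1+\min_{1\le i\le m}d(W_i,W'_i).
\end{equation}
\end{lemma}
\begin{proof}
Suppose $m<m'$. Both strings contain all of $B^m$. The last letters of the arches of $f$, followed by a letter of $B$ missing from $\alpha_m$, form a subsequence of $g$ but not of $f$.

Now let $m=m'$. Suppose that $z$ is a subsequence of $f(l_i,r_j]$ but not of $g(l'_i,r'_j]$; the other case is symmetric. Let $x$ list the last letters of the first $i$ arches of $g$, and let $y$ list the first letters of its last $m-j$ mirrored arches. Then $xzy\sub f$ and $xzy\nsub g$. This proves~\eqref{eq:inner}, and hence ``$\le$'' in~\eqref{eq:win}.

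We prove ``$\ge$'' by induction on $m$. For $m=1$ the strings are their own windows. For $m\ge2$ write $f=U\bar f$ and $g=V\bar g$, where $U$ and $V$ are the first arches. By Lemma~\ref{lem:arch} it suffices to bound $1+d(\bar f,\bar g)$ and $d(U\bar f,V\bar f)$. The strings $\bar f$ and $\bar g$ are spans with windows $W_2,\dots,W_m$ and $W'_2,\dots,W'_m$, so induction handles the first term. For the second, $\bar f$ consists of $\alpha_1$ and $m-1$ mirrored arches. Lemmas~\ref{lem:absorb} and~\ref{lem:arch} give
\[
d(U\bar f,V\bar f)\ge m-1+d(U\alpha_1,V\alpha_1)\ge m-1+d(U\alpha_1,V\alpha'_1)=m-1+d(W_1,W'_1).\qedhere
\]
\end{proof}

The \emph{pieces} of $u$ and $v$ are the strings that this recursion can reach. That is, $u$ and $v$ are pieces, and so are the heads and the tail of every window of a nonempty piece.

\section{Arch Data Structures for SLPs}\label{sec:ds}

Let $S=\$u\$v\$$, where $\$$ is a new letter that we count in $\sigma$ from now on. We build an SLP for $S$ of size $O(n)$ and height $O(\log N)$, with labelled successor, labelled predecessor, and LCE queries. A substring is represented by an interval of $S$. Its alphabet is found with $\sigma$ successor queries.

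\subsection{Jump Queries}

Let $B$ be a nonempty set containing $\al(S(p,q])$. The query $\jump(p,q,B)$ removes arches over $B$ from the left of $S(p,q]$ as long as possible. It returns their number and the cut where the last one ends, or $p$ if there is none. This is close to the arch-jumping functions of~\cite{sv}.

For each nonterminal $A$ we fix one occurrence $(p_A,q_A]$ and store its alphabet $\al(A)$. For each $c\in\al(A)$ we also store the answer to $\jump(\ls(p_A,c),q_A,\al(A))$, as an offset from $p_A$.

To answer a query, cover $(p,q]$ by $O(\log N)$ nodes of the derivation tree and visit them from left to right. On entering a node labelled $A$, we have counted all arches that end at or before its left end. Let $x$ be the end of the last one, initially $p$. The next arch ends at $x'=\max_{c\in B}\ls(x,c)$. If $x'$ is undefined or lies beyond the node, we move on. Otherwise we count this arch. Its last letter occurs only once in it, so $x'$ is the first occurrence of that letter in the node. If $\al(A)=B$, a stored answer therefore accounts for all further arches that end in the node. If $\al(A)\ne B$, there are none.

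Each node costs $\sigma$ successor queries. A stored answer for $A$ is a query on a proper suffix of its occurrence and uses only proper descendants of $A$. So the stored answers can be computed bottom up. Mirrored queries are symmetric.

\begin{lemma}\label{lem:jump}
After $O(n\sigma^2\log^2N)$ preprocessing time, jump queries and mirrored jump queries take $O(\sigma\log^2N)$ time.
\end{lemma}

\subsection{Counting the Pieces}

We call an interval $(l,r]$ of $S$ \emph{pinned} if both of the following hold.
\begin{enumerate}
\item[(L)] For some position $p\le l$, the letter $S[p]$ does not occur in $S(l,r]$, and $S[l]$ does not occur in $S[p..l-1]$.
\item[(R)] For some position $q\ge r+1$, the letter $S[q]$ does not occur in $S(l,r]$, and $S[r+1]$ does not occur in $S[r+2..q]$.
\end{enumerate}
The intervals of $u$ and $v$ are pinned by the adjacent letters $\$$.

\begin{lemma}\label{lem:closed}
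The heads and the tail of every window of a nonempty pinned interval are pinned.
\end{lemma}
\begin{proof}
Let the pinned interval have alphabet $B$ and cuts $l_j,r_j$, measured in $S$. Let $g$ be a head or the tail of its window $W_i$, and choose $c\in B\setminus\al(g)$.

The left end of $g$ is some $l_j$. If $j=0$, then $g$ inherits (L). Otherwise let $p$ be an occurrence of $c$ in the arch $(l_{j-1},l_j]$. The letter $S[l_j]$ occurs only once in this arch, so (L) holds.

If $g$ is the tail, its right end is $r_i$, and (R) follows by the mirrored argument. If $g$ is the head for the letter $b$, take $q=l_i$. The letter $S[l_i]$ does not occur in $g$, and the position after $g$ holds the last $b$ in the arch $(l_{i-1},l_i]$. So (R) holds.
\end{proof}

\begin{lemma}\label{lem:count}
If a string over $\sigma$ letters has an SLP of size $s$, then its pinned intervals spell at most $s\sigma^4$ distinct strings. In particular, $u$ and $v$ have $O(n\sigma^4)$ distinct pieces.
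\end{lemma}
\begin{proof}
Let $(l,r]$ be pinned. Take the lowest node that covers the positions $l,\dots,r+1$. Let $A$ be its label and $z$ its middle, so that $l\le z\le r$. Let $c=S[p]$ be the letter from (L), and let $p'$ be the last occurrence of $c$ at or before $z$. Since $c$ does not occur in $S(l,z]$, we have $p\le p'\le l$. Hence $l$ is the first occurrence of $S[l]$ at or after $p'$.

If $c$ occurs in the left child, then $p'$ lies in the node. We then reach $l$ from $z$ by a predecessor query for $c$ and a successor query for $S[l]$, without leaving the node. If not, $l$ is the first occurrence of $S[l]$ in the node. Either way, the offset of $l$ in the node is determined by $A$, $c$, and $S[l]$. Symmetrically, the offset of $r+1$ is determined by $A$ and two letters. So $A$ and four letters determine $S(l,r]$. The claim about pieces follows from Lemma~\ref{lem:closed}.
\end{proof}

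\subsection{A Grammar of Windows}

A piece may have exponentially many windows. We build one grammar whose terminals are the distinct windows and which derives the window sequence of every piece.

We keep one dictionary of pieces and one of spans. Each holds one interval for each distinct string and is a search tree ordered with LCE queries. An operation takes $O(\log^2N)$ time. We first insert $u$ and $v$ as pieces, and process each new entry as follows.
\begin{itemize}
\item A nonempty piece is inserted as a span.
\item A span with one window becomes a terminal. Its heads and its tail are inserted as pieces.
\item A span with several windows becomes a nonterminal. Let $z$ be the middle of the lowest node that covers it. Its production lists the span of the windows that end at or before $z$, each window that has $z$ strictly inside, and the span of the windows that start at or after $z$. Absent parts are omitted. The parts are inserted as spans.
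\end{itemize}
In the last case let $i$ be the largest index with $l_i\le z$. Windows before $W_i$ end before $z$, and windows after $W_{i+1}$ start after $z$. So a production has at most four parts. Each part has fewer windows than the whole, since the span fits in neither child of the node. The grammar is thus acyclic, and each span derives its window sequence.

A jump query gives $i$ and $l_i$. One more gives $l_{i-1}$, and $\sigma$ successor queries give $l_{i+1}$. Each required $r_j$ is the result of a mirrored jump from the right end of the span down to $l_j$. Heads are found by predecessor queries. An entry is therefore processed in $O(\sigma\log^2N)$ time.

It remains to count the entries. By Lemma~\ref{lem:closed} every stored piece is a pinned interval, so there are $O(n\sigma^4)$ of them. For a stored piece $f$ and a node $x$, let $f_x$ be the span of all windows of $f$ that lie inside $x$, if there are any. Splitting $f_x$ at its lowest covering node $y$ produces the spans $f_{y'}$ for the children $y'$ of $y$, and at most two single windows. So it suffices to count the distinct strings $f_x$.

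For each $f$, only $O(\log N)$ nodes overlap $f$ without being contained in it. Suppose instead that $x$ is contained in $f$. The left end of $f_x$ is the first cut $l_j$ at or after the left end of $x$. Either it is the left end of $x$, or the arch ending at $l_j$ starts before $x$. In the latter case $l_j$ is the first occurrence of some letter in $x$. This leaves $\sigma+1$ possible offsets for each label of $x$, and the same holds for the right end. In total there are $O(n\sigma^4\log N+n\sigma^2)$ strings $f_x$.

\begin{lemma}\label{lem:grammar}
Let $G=n\sigma^4\log N$. In $O(G\sigma\log^2N)$ time we can compute all distinct pieces, all their distinct windows together with their heads and tails, and a grammar of size $O(G)$ that derives the window sequence of every nonempty piece.
\end{lemma}

\section{Simon's Congruence}\label{sec:alg}

We now prove Theorem~\ref{thm:main}.

\subsection{The Distinguishing Length}

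Apply Lemma~\ref{lem:grammar}, and compute $L(b,f)$ for all letters $b$ and pieces $f$ by Lemma~\ref{lem:L}. We fill a table with $d(f,g)$ for all pairs of pieces. Equal pieces get $\infty$, and pieces with different alphabets get $1$. The other pairs are handled one alphabet $B$ at a time, in order of increasing size. Only alphabets of pieces are considered.

First we compute $d$ for all pairs of windows with alphabet $B$. Their heads and tails are pieces with smaller alphabets, so Lemma~\ref{lem:arch} gives each value in $O(\sigma)$ time.

Call the finite values obtained the \emph{thresholds}. As $j$ grows, the partition of these windows into $\sim_j$-classes becomes strictly finer at each threshold. There are thus fewer thresholds than windows. We obtain the partitions for all thresholds by going through the pairs in order of decreasing $d$ and merging classes.

For each threshold $j$, replace every window with alphabet $B$ in the grammar by the name of its $\sim_j$-class. Concatenate the resulting sequences of all pieces with alphabet $B$, and prepare this string for LCE queries. It has an SLP of size $O(G)$ and length $O(GN)$.

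Now let $f\ne g$ be pieces with alphabet $B$. If their numbers of arches differ, Lemma~\ref{lem:windows} gives $d(f,g)$ directly. Otherwise, their sequences for threshold $j$ differ iff $d(W_i,W'_i)\le j$ for some $i$. One LCE query tests this. A binary search over the thresholds finds $\min_id(W_i,W'_i)$, and \eqref{eq:win} gives $d(f,g)$. Since $u$ and $v$ are pieces, the finished table contains $d(u,v)$.

Over all alphabets there are $O(G)$ windows and $O(G)$ thresholds, and $\log G=O(\log N)$. The pairs of windows cost $O(G^2\sigma)$ time. The partitions and the LCE structures cost $O(G^2\log N)$. The binary searches cost $O((n\sigma^4)^2\log^2N)=O(G^2)$. The total is $O(G^2(\sigma+\log N))=O(n^2\sigma^9\log^3N)$.

\subsection{A Shortest Distinguishing String}

For pieces $f\ne g$ we follow the minima, keeping track of which side contains the string built so far. If the alphabets differ, a single letter suffices. If the numbers of arches differ, we use the string from the proof of Lemma~\ref{lem:windows}. Otherwise, the LCE query at the threshold found above gives an index $i$ that attains the minimum in~\eqref{eq:win}. The proof of~\eqref{eq:inner} extends a shortest string for $W_i=U\alpha$ and $W'_i=V\alpha'$ to one for $f$ and $g$.

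If $d(W_i,W'_i)=1+d(\alpha,\alpha')$, we recurse on the tails and prepend a letter as in Lemma~\ref{lem:arch}. Otherwise, take the best letter $b$ in that lemma, find a string $x$ for $U_b$ and $V_b$ recursively, and let $y$ attain $L(b,\alpha)$. Then $xby$ distinguishes $U\alpha$ from $V\alpha$. Its length is $d(W_i,W'_i)<1+d(\alpha,\alpha')\le d(V\alpha,V\alpha')$, so it also distinguishes $U\alpha$ from $V\alpha'$.

Each level makes one recursive call, on smaller alphabets. By the proof of Lemma~\ref{lem:L}, the string $y$ is a concatenation of at most $\sigma$ lists of first letters of mirrored arches of pieces. The output therefore consists of $O(\sigma^2)$ single letters and lists of arch letters. Each list is a prefix or suffix of the window sequence of a piece, with every window replaced by one letter. We can extract an SLP of size $O(G)$ for it from the grammar of Lemma~\ref{lem:grammar}. This completes the proof of Theorem~\ref{thm:main}.

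\section{Piecewise Complexity}\label{sec:h}

For a nonempty string $u$ it is known~\cite{ks,psvv} that
\begin{align*}
h(u)&=1+\max\{R(f,b)+L(b,g): u=fg,\ b\in\al(u)\},\\
\rho(u)&=1+\max\{R(f,b)+L(b,g): u=fbg\}.
\end{align*}
We call a choice of $f$, $b$, and $g$ a \emph{candidate}. There may be exponentially many, so we group them by the state of a scan that computes the side distances. The scan is based on the following form of a standard recurrence, see~\cite{ks,fk}.

\begin{lemma}\label{lem:scan}
If $g$ misses a letter of $C$, then $L(C,g)=0$. Otherwise let $g=g'g''$, where $g'$ is the shortest prefix containing all of $C$. Then $L(C,g)=1+L(\al(g'),g'')$.
\end{lemma}
\begin{proof}
The first case is clear. In the second, let $g_b$ be the suffix after the first $b$. Then $by\sub g$ iff $y\sub g_b$, so $L(b,g)=d(g,g_b)$. Over $b\in C$ this is smallest for the shortest such suffix, which is $g''$. Now apply~\eqref{eq:side}.
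\end{proof}

Thus $L(b,g)$ is the number of steps completed by the following left-to-right scan of $g$. Its state is a pair $(P,T)$ of sets, the pending letters and all letters met, initially $(\{b\},\{b\})$. Reading a letter adds it to $T$ and removes it from $P$. When $P$ becomes empty, a step is completed and $P$ is reset to $T$. The mirrored scan computes $R(f,b)$.

\paragraph{The number of states.}
Consider all scans that start at any cut of a fixed string, with any letter $b$, and run to its right end. The suffixes of the string have at most $\sigma+1$ distinct alphabets. If a scan completes no step, then $P=\{b\}$ and $T$ is a suffix alphabet together with $b$. Otherwise $T$ is a suffix alphabet, and $P$ is $T$ minus the alphabet of the suffix read since the last completed step. So these scans end in only $O(\sigma^2)$ distinct states.

\paragraph{Advancing a state.}
To run the scan from a given state across an interval, first finish the current step with $O(\sigma)$ successor queries. Now $P=T$. Find the next letter outside $T$. Up to that letter, or up to the end of the interval if there is none, the steps are exactly the arches over $T$. One jump query skips them. The following step, if it ends inside the interval, enlarges $T$. After at most $\sigma$ such rounds we reach the end, where $O(\sigma)$ successor queries give the final state. By Lemma~\ref{lem:jump} this takes $O(\sigma^2\log^2N)$ time and also counts the completed steps.

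\paragraph{The algorithm.}
For each nonterminal $A$, consider the candidates located in the string it derives, where for $h$ we allow every $b\in\al(u)$. Run the two scans of each candidate outwards to the two ends of this string. For each pair of final states that occurs, store the largest total number of completed steps. The table of $A$ has $O(\sigma^4)$ entries.

For $A\to c$ the table is computed directly. For $A\to XY$, every candidate is located in $X$ or in $Y$. We advance the right state of each entry of $X$ across $Y$, and the left state of each entry of $Y$ across $X$. We add the new steps and keep the maximum for each resulting pair. This is correct because the rest of a scan depends only on its state. The largest entry at the root, plus one, is the answer.

Each production advances $O(\sigma^2)$ distinct states and merges $O(\sigma^4)$ entries, which takes $O(\sigma^4\log^2N)$ time. This proves Theorem~\ref{thm:h}.

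\section{Normal Forms}\label{sec:nf}

Finally we prove Theorem~\ref{thm:nf}. We first show that being a shortest member of a class passes to gaps.

\begin{lemma}\label{lem:short}
Let $f$ be nonempty with $m<k$ arches, and let $g$ be a shortest string with $g\sim_kf$. Then $g$ has $m$ arches, and each gap $\alpha'_i$ of $g$ is a shortest string with $\alpha'_i\sim_{k-m}\alpha_i$.
\end{lemma}
\begin{proof}
Since $d(f,g)>m+1$, the strings have the same alphabet and, by Lemma~\ref{lem:windows}, the same number of arches. Inequality~\eqref{eq:inner} with $j=i$ gives $\alpha'_i\sim_{k-m}\alpha_i$. Suppose that a shorter string $\beta$ satisfies $\beta\sim_{k-m}\alpha'_i$. It has the same alphabet as $\alpha'_i$, because $k-m\ge1$. Apply Lemma~\ref{lem:absorb} to the $i$ arches on the left and the $m-i$ mirrored arches on the right. It shows that replacing $\alpha'_i$ by $\beta$ in $g$ preserves $\sim_k$, which contradicts the choice of $g$.
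\end{proof}

Take distinct letters $a,c_1,\dots,c_{t+1}$ and define
\[
x_0=y_0=a^{2^t},\qquad x_j=x_{j-1}\,c_j\,y_{j-1},\qquad y_j=x_{j-1}\,(c_j\,y_{j-1})^{1+2^{j-1}}.
\]
Let $u=x_{t+1}$ and $k=2^t+t+1$. Repeated squaring gives an SLP of size $O(t^2)$ for $u$. For $j\ge1$, the string $x_j$ has one arch and $y_j$ has $1+2^{j-1}$ arches. In both, the first gap is $x_{j-1}$ and the last gap is $y_{j-1}$.

Let $v$ be a shortest string with $v\sim_ku$. Descend from $u$ through first or last gaps, choosing freely between $x_j$ and $y_j$ for $j=t,\dots,1$, and end in $a^{2^t}$. The numbers of arches along the way sum to $t+1+s$. Here $s$ is the sum of $2^{j-1}$ over the chosen $y_j$, so it can be any integer from $0$ to $2^t-1$.

This sum is less than $k$, so Lemma~\ref{lem:short} applies at every level. The same descent in $v$ ends in a shortest string that is $\sim_{2^t-s}$-congruent to $a^{2^t}$, which is $a^{2^t-s}$. A first gap is a head and a last gap is a tail. By Lemma~\ref{lem:closed}, all of $a^1,\dots,a^{2^t}$ therefore occur as pinned intervals of $\$v\$$. This string has $t+3$ distinct letters, so by Lemma~\ref{lem:count} every SLP for it has size at least $2^t/(t+3)^4$. Adding the two letters $\$$ costs $O(1)$ productions, and Theorem~\ref{thm:nf} follows.

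\end{document}
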